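\documentclass[11pt]{article}

\title{Cayley sum lifts and eigenvalues of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Gbar{\overline G}
\newcommand\Exc{\mathcal{E}}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to an additive constant, the maximum of
$|\lambda_s(G)|+|\lambda_s(\Gbar)|$ over all graphs of order $n$, for every
fixed $s\ge2$ other than $4$ and $6$. The answer is $n/\sqrt{2(s-1)}$. This
solves a 2007 problem of Nikiforov, apart from these two values. We obtain the
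corresponding result for the smallest eigenvalues, and we find the largest
possible $s$th singular value of a graph for every $s\ge17$. We also show that,
for large $k$, there is a symmetric $\pm1$-matrix of rank $k$ with equal nonzero
singular values if and only if $k$ is even or a square. The extremal graphs come
from a dissection of a square, whose pieces are assembled by a matrix-valued
Cayley sum construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Nordhaus--Gaddum problem} asks how large a parameter can be on a graph
$G$ and its complement $\Gbar$ together. Let
$\lambda_1(G)\ge\dots\ge\lambda_n(G)$ be the adjacency eigenvalues of a graph of
order $n$. In 2007, Nikiforov \cite{N07} posed the problem of finding
\[
  f_s(n)=\max_{|V(G)|=n}\bigl(|\lambda_s(G)|+|\lambda_s(\Gbar)|\bigr).
\]
He determined $f_2(n)$ up to an additive constant, and Terpai \cite{Terpai}
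proved his conjecture that $f_1(n)=\frac43n+O(1)$. Nikiforov and Yuan \cite{NY}
showed that, for fixed $m\ge1$, both $f_{m+1}(n)$ and $f_{n+1-m}(n)$ are at most
$n/\sqrt{2m}+O(1)$, and that this is tight when $m$ is a power of two. Tightness
is also known when $2m$ is a square \cite{N15}, and it follows whenever $2m$ is
the order of a symmetric Hadamard matrix (see \cite{N15,BLL}). To our knowledge,
these constructions and their Kronecker products account for all previously
solved cases. They reach no odd $m$ other than the squares, and a proof of the
Hadamard conjecture would not change this. We show that no arithmetic condition
on $m$ is needed.

\begin{theorem}\label{main}
If $m$ is a fixed positive integer other than $3$ and $5$, then
\[
  f_{m+1}(n)=\frac n{\sqrt{2m}}+O(1)
  \qquad\text{and}\qquad
  f_{n+1-m}(n)=\frac n{\sqrt{2m}}+O(1).
\]
The maximum of $\lambda_{m+1}(G)-\lambda_{n+1-m}(G)$ over all graphs of order
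$n$ is also $n/\sqrt{2m}+O(1)$.
\end{theorem}

The last quantity is one of the spectral gaps studied by Brooks, Linz and Lu
\cite{BLL}, who treated the Hadamard case. We leave the values $m=3$ and $m=5$
undecided.

Our construction also applies to the singular values
$\sigma_1(G)\ge\dots\ge\sigma_n(G)$, that is, to the moduli of the eigenvalues.
Nikiforov \cite{N15} proved that $\sigma_{k+1}(G)\le n/(2\sqrt k)$, showed that
the constant is best possible when $k$ is a square, and raised the problem of
finding the best constant in general. Put
\[
  \Exc=\{3,5,6,7,10,11,15\}.
\]

\begin{theorem}\label{singular}
If $k\notin\Exc$ is a fixed positive integer, then the maximum of
$\sigma_{k+1}(G)$ over all graphs of order $n$ is $n/(2\sqrt k)+O(1)$.
\end{theorem}

The graphs we build for Theorem~\ref{main} have, up to bounded errors, one
eigenvalue $n/2$, then $m$ equal pairs $\{\lambda,-\lambda\}$, and otherwise only
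zeros. A similar pairing occurs in work of DeVos, Goddyn, Mohar and
\v{S}\'amal \cite{DGMS}, who explained the ``spectrally nearly bipartite'' behavior of
$(3,6)$-fullerenes. When adjacency depends on a sum in an abelian group, the
characters split the spectrum, conjugate characters give pairs
$\{\lambda,-\lambda\}$, and the unpaired eigenvalues are accounted for by the
diagonal. In
Section~\ref{sec:lifts} we express two operations in these terms, and they reduce our task to cutting a square into symmetric
pieces of suitable shapes and areas, one piece for each character.

The difficulty lies in covering the diagonal of the square. We overcome it in
Section~\ref{sec:squares}, where both theorems are proved. In
Section~\ref{sec:explicit} we give a second dissection with commensurable
lengths, which answers a question from \cite{N15} about $\pm1$-matrices for all
large ranks. Section~\ref{sec:example} works out the first new case of
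Theorem~\ref{main}, and Section~\ref{sec:exceptions} shows that
Theorem~\ref{singular} is false for $k=3$.

\section{Cayley sum lifts}\label{sec:lifts}

All subsets of $\R$ that we use are finite unions of bounded half-open
intervals, and $|A|$ is the length of such a set $A$. A \emph{kernel} is a
symmetric function $K:\R^2\to\R$ for which there are disjoint nonempty sets
$A_1,\dots,A_t$, called \emph{cells}, such that $K$ has a constant value $K_{xy}$
on each $A_x\times A_y$ and vanishes elsewhere. The \emph{spectrum} of $K$ is the
multiset of \emph{nonzero} eigenvalues of the integral operator defined by $K$.
Equivalently, it consists of the nonzero eigenvalues of the $t\times t$ matrix
\begin{equation}\label{matrix}
  \Bigl(\sqrt{|A_x||A_y|}\;K_{xy}\Bigr)_{x,y}.
\end{equation}
It does not depend on the choice of cells, and the squares of its elements add
up to $\iint K^2$.

Let $\Gamma$ be a finite abelian group, let $A_1,\dots,A_t$ be disjoint nonempty
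sets, and let $F_{xy}=F_{yx}$ be functions from $\Gamma$ to $\R$, for
$1\le x,y\le t$. Cut each $A_x$ into parts $A_{x,g}$ ($g\in\Gamma$) of equal
length. The \emph{Cayley sum lift} of $F$ is the kernel whose value on
$A_{x,g}\times A_{y,h}$ is $F_{xy}(g+h)$. For a character $\chi$ of $\Gamma$, let
$M_\chi$ be the complex symmetric matrix with entries
\[
  (M_\chi)_{xy}=\frac{\sqrt{|A_x||A_y|}}{|\Gamma|}\sum_{s\in\Gamma}F_{xy}(s)\chi(s).
\]
For $t=1$, the next result is the description of the spectrum of a Cayley sum
graph in \cite[Theorem~2.1]{DGMS}, a version of which goes back to Chung
\cite{Chung}. The same proof works for all $t$.

\begin{theorem}\label{lift}
The spectrum of the Cayley sum lift of $F$ consists of the nonzero eigenvalues of
$M_\chi$ for each real character $\chi$, together with the numbers $\pm\sigma$,
where $\sigma$ runs through the nonzero singular values of $M_\chi$ for one
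$\chi$ from each conjugate pair of non-real characters.
\end{theorem}

\begin{proof}
Let $T$ be the matrix \eqref{matrix} of the lift. For $v\in\C^t$, let
$v\otimes\chi$ be the vector with entries $v_y\chi(h)$. Substituting $s=g+h$, we
get
\[
  \bigl(T(v\otimes\chi)\bigr)_{x,g}
  =\sum_y\frac{\sqrt{|A_x||A_y|}}{|\Gamma|}\,v_y\sum_sF_{xy}(s)\chi(s-g)
  =(M_\chi v)_x\,\overline{\chi(g)}.
\]
The whole space is the orthogonal sum of the subspaces $\C^t\otimes\chi$. If
$\chi$ is real, then $T$ acts on $\C^t\otimes\chi$ as $M_\chi$. Otherwise we use
$M_{\overline\chi}=M_\chi^*$ to see that $T$ acts on
$(\C^t\otimes\chi)\oplus(\C^t\otimes\overline\chi)$ as
$\left(\begin{smallmatrix}0&M_\chi^*\\M_\chi&0\end{smallmatrix}\right)$. The
eigenvalues of this matrix are the singular values of $M_\chi$ and their
negatives.
\end{proof}

A \emph{region} is a finite union of products $A\times B$ which is symmetric
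about the diagonal of $\R^2$. A \emph{signing} of a region $E$ is a kernel which
takes values $\pm1$ on $E$ and vanishes elsewhere. A signing is \emph{flat} if
every element of its spectrum is $1$ or $-1$. It is \emph{balanced} if it is flat
and these two numbers have the same multiplicity. A region is called flat or
balanced if it has such a signing; in particular, the empty region is balanced.
Note that the size of the spectrum of a flat signing equals the area of the
region.

We need Theorem~\ref{lift} for the groups $\Z_2^r$ and $\Z_4$. The first
application is related to Kharaghani's construction from blocks of rank one
\cite{Khar}, on which \cite{N15} is based, and to Craigen's weaving
\cite{Craigen}. The second is a form of Sylvester's doubling.

\begin{lemma}\label{union}
Let $K_1,\dots,K_r$ be signings of pairwise disjoint regions $E_1,\dots,E_r$.
Then $E_1\cup\dots\cup E_r$ has a signing $K$ whose spectrum is the union of the
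spectra of the $K_i$, and which satisfies $\int K(\xi,\eta)\,d\eta=0$ for all
$\xi$. In particular, a disjoint union of flat regions is flat, and a disjoint
union of balanced regions is balanced.
\end{lemma}

\begin{proof}
Choose cells common to all the $K_i$, let $\Gamma=\Z_2^r$, and let $K$ be the
lift of
\[
  F_{xy}(s)=\sum_{i=1}^r(K_i)_{xy}\,(-1)^{s_i}.
\]
At most one term of this sum is nonzero, so $K$ is a signing of the union. If
$\chi(s)=(-1)^{s_i}$, then $M_\chi$ is the matrix \eqref{matrix} of $K_i$. For
all other characters $M_\chi=0$. Theorem~\ref{lift} gives the spectrum, and the
integrals vanish because $\sum_sF_{xy}(s)=0$.
\end{proof}

\begin{lemma}\label{double}
Let $K$ be a flat signing with cells $A_1,\dots,A_t$, and let $A'_1,\dots,A'_t$
be disjoint sets with $|A'_x|=\sqrt2\,|A_x|$. Then the union of the products
$A'_x\times A'_y$ with $K_{xy}\ne0$ has a balanced signing, whose cells are
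obtained by cutting each $A'_x$ into four equal parts.
\end{lemma}

\begin{proof}
Let $\varphi:\Z_4\to\{\pm1\}$ take the values $1,1,-1,-1$ at $0,1,2,3$, and lift
$F_{xy}=K_{xy}\varphi$ over the sets $A'_x$. The average of $\varphi\chi$ is $0$
for both real characters, and is $(1+i)/2$ for $\chi(s)=i^s$. For the latter
character, $M_\chi$ is therefore $(1+i)/\sqrt2$ times the matrix \eqref{matrix}
of $K$. Its nonzero singular values equal $1$, and Theorem~\ref{lift} applies.
\end{proof}

\section{Squares as flat regions}\label{sec:squares}

In this section we show that the square $Q_k=[0,\sqrt k)^2$ is flat for every
$k\notin\Exc$, and we then deduce Theorems~\ref{main} and~\ref{singular}.

We write $A^2=A\times A$ and, for disjoint sets,
$A\bowtie B=(A\times B)\cup(B\times A)$. Two kinds of flat regions are
immediate.

\begin{lemma}\label{basic}
If $|A|=1$, then $A^2$ is flat. If $A$ and $B$ are disjoint and $|A||B|$ is an
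integer, then $A\bowtie B$ is balanced.
\end{lemma}

\begin{proof}
For nonempty sets, the indicator functions of $A^2$ and $A\bowtie B$ have
spectra $\{|A|\}$ and $\{\pm\sqrt{|A||B|}\}$. This proves the first claim, and
the second when $|A||B|=1$. For a larger integer, cut $B$ into parts of length
$1/|A|$ and apply Lemma~\ref{union}.
\end{proof}

These pieces suffice when $k$ is a square, and they then give essentially the
construction in \cite{N15}. They cannot suffice for any other $k$, since the
diagonal would have to be covered by unit squares. We need a piece which covers
an adjustable length of the diagonal. To keep its eigenvalues paired, we sign
half of this length positively and half negatively.

\begin{lemma}\label{hook}
Let $P,N,Y$ be disjoint sets with $|P|=|N|=a>0$. Suppose that $u=a^2+2a|Y|$ is an
integer, and that $a^2\le2^c\le u$ for some integer $c\ge0$. Then the region
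\[
  H(P,N,Y)=P^2\cup N^2\cup\bigl((P\cup N)\bowtie Y\bigr)
\]
is balanced.
\end{lemma}

\begin{proof}
First suppose that $u=1$. Let $p$ be the indicator function of $P\cup N$, and let
$q$ be equal to $\frac12$ on $P$, to $-\frac12$ on $N$, to $1$ on $Y$, and to $0$
elsewhere. The kernel
\[
  K(\xi,\eta)=p(\xi)q(\eta)+q(\xi)p(\eta)
\]
equals $1$ on $P^2$ and on $(P\cup N)\bowtie Y$, equals $-1$ on $N^2$, and
vanishes elsewhere. The functions $p$ and $q$ are orthogonal, so the spectrum of
$K$ is $\{\pm\|p\|\|q\|\}$. Since $\|p\|^2\|q\|^2=2a(a/2+|Y|)=1$, this signing is
balanced.

If $u=2^c$, then dividing all lengths by $2^{c/2}$ gives the case just treated,
and we apply Lemma~\ref{double} $c$ times. In general, the inequalities
$a^2\le2^c\le u$ allow us to choose $Y_0\subseteq Y$ with $a^2+2a|Y_0|=2^c$. Then
$H(P,N,Y)$ is the disjoint union of the balanced region $H(P,N,Y_0)$ and the
region $(P\cup N)\bowtie(Y\setminus Y_0)$. The latter is balanced by
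Lemma~\ref{basic}, as $2a|Y\setminus Y_0|=u-2^c$. Now apply Lemma~\ref{union}.
\end{proof}

The region $H(P,N,Y)$ leaves a hole $P\bowtie N$, whose area is usually
irrational. We fill it with four pieces arranged cyclically, each of which makes
up its missing area outside the hole. The order four is suggested by the
complementing permutations of self-complementary graphs \cite{Sachs}. For
disjoint sets $X$ and $Y$, we call $X^2\cup(X\bowtie Y)$ the \emph{gnomon} of $X$
over $Y$.

\begin{lemma}\label{gnomon}
Let $|X|=2a>0$, and suppose that the gnomon of $X$ over $Y$ has area $2(u+4v)$,
where $u$ and $v$ are positive integers. If $a^2\le4v$, and $a^2\le2^c\le u$ for
some integer $c\ge0$, then the gnomon is balanced.
\end{lemma}

\begin{proof}
The area is $4a^2+4a|Y|$, so $2a|Y|=(u-a^2)+(4v-a^2)$. Both summands are
nonnegative. Hence we may partition $Y$ into sets $Y'$ and $Y''$ with
\[
  a^2+2a|Y'|=u,\qquad a^2+2a|Y''|=4v.
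\]
Cut $X$ into parts $X_j$ ($j\in\Z_4$) of length $a/2$, and put $P=X_0\cup X_2$
and $N=X_1\cup X_3$. The four regions
\[
  R_j=X_j\bowtie(X_{j+1}\cup Y'')\qquad(j\in\Z_4)
\]
partition $(P\bowtie N)\cup(X\bowtie Y'')$. Thus the gnomon is the disjoint union
of $H(P,N,Y')$ and $R_0,\dots,R_3$. The first of these is balanced by
Lemma~\ref{hook}. Each $R_j$ is balanced by Lemma~\ref{basic}, because
\[
  |X_j|\,|X_{j+1}\cup Y''|=\frac a2\Bigl(\frac a2+|Y''|\Bigr)=v.
\]
The result follows from Lemma~\ref{union}.
\end{proof}

\begin{theorem}\label{squares}
For every positive integer $k\notin\Exc$ the square $Q_k$ is flat, and it is
balanced if $k$ is even.
\end{theorem}

\begin{proof}
Call $k$ \emph{good} if the conclusion holds for it. Cutting $[0,\sqrt k)$ into
unit intervals and using Lemmas~\ref{basic} and~\ref{union}, we see that $1$, $9$
and $25$ are good. By Lemma~\ref{double}, so are $2$, $4$, $8$, $16$ and $18$.

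For $k=12$ we use Paley's Hadamard matrix \cite{Paley} in its symmetric form. Let
$\psi:\Z_{11}\to\{\pm1\}$ equal $1$ exactly on the nonzero squares, and border
the matrix $(\psi(x+y))_{x,y}$ with a row and a column of ones. The resulting
symmetric matrix has square $12I$ and trace $0$. On twelve cells of length
$1/\sqrt{12}$ it defines a balanced signing of $Q_{12}$.

Now let $\ell$ be good, and let $k>\ell$ have the same parity as $\ell$. The
region $Q_k\setminus Q_\ell$ is a gnomon of area $k-\ell$ with
$2a=\sqrt k-\sqrt\ell$. We apply Lemma~\ref{gnomon} with $v=1$ and
$u=(k-\ell)/2-4$, and then Lemma~\ref{union}. This shows that $k$ is good
whenever
\begin{equation}\label{step}
  k-\ell\ge8+2^{c+1}
  \quad\text{and}\quad
  (\sqrt k-\sqrt\ell)^2\le2^{c+2}
  \qquad\text{for some }c\in\{0,1,2\}.
\end{equation}
Condition \eqref{step} holds in each of the following cases.
\[
\begin{array}{c|cccccc}
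 k    & 13 & 14 & 17 & 19 & 20 & 21\\ \hline
 \ell & 1  & 4  & 1  & 9  & 8  & 9 \\
 c    & 1  & 0  & 2  & 0  & 0  & 0
\end{array}
\]
So every $k\le21$ outside $\Exc$ is good. Finally, let $k\ge22$ and $k\ne25$.
Then $\ell=k-10$ is not in $\Exc$, so it is good by induction. Since
$\sqrt k-\sqrt\ell=10/(\sqrt k+\sqrt\ell)<2$, condition \eqref{step} holds with
$c=0$.
\end{proof}

It remains to pass from kernels to graphs. Below, $A(G)$ is the adjacency matrix,
$J$ is the all-ones matrix, and the constants in $O(1)$ depend only on $k$ or
$m$. We use Weyl's inequalities for eigenvalues and singular values. In
particular, a symmetric perturbation of norm $O(1)$ moves each eigenvalue by
$O(1)$.

\begin{theorem}\label{graphs}
Let $k\notin\Exc$ be a positive integer. For each $n$ there is a graph $G$ of
order $n$ such that, up to an error $O(1)$ in each eigenvalue, the spectrum of
each of $G$ and $\Gbar$ consists of $n/2$, of $k$ numbers $\pm n/(2\sqrt k)$, and
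of zeros. If $k$ is even, then each sign occurs $k/2$ times.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $K$ be a signing of $Q_k$ given by
Theorem~\ref{squares}. By Lemma~\ref{union} with $r=1$, we may assume that
$\int K(\xi,\eta)\,d\eta=0$ for all $\xi$. Let $A_1,\dots,A_t$ be cells of $K$
which partition $[0,\sqrt k)$, let $M$ be the matrix \eqref{matrix}, and let
$z=(\sqrt{|A_x|})_x$. Then $Mz=0$ and $z^Tz=\sqrt k$. So the nonzero eigenvalues
of $zz^T\pm M$ are $\sqrt k$ and those of $\pm M$.

Partition $n$ vertices into classes $V_1,\dots,V_t$ of sizes
$n_x=n|A_x|/\sqrt k+O(1)$. Let $B$ be the $n\times n$ matrix which equals
$K_{xy}$ on $V_x\times V_y$, and join two distinct vertices in $G$ when their
entry in $B$ is $1$. The matrices $A(G)$ and $A(\Gbar)$ differ from $(J+B)/2$ and
$(J-B)/2$, respectively, by diagonal matrices of norm at most $1$. The nonzero
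eigenvalues of $(J\pm B)/2$ are those of the $t\times t$ matrix
\[
  \Bigl(\sqrt{n_xn_y}\;\frac{1\pm K_{xy}}2\Bigr)_{x,y}
  =\frac n{2\sqrt k}\,(zz^T\pm M)+O(1),
\]
and the claim follows.
\end{proof}

The matching upper bounds are known \cite{NY,N15,BLL}. We include their short
proofs.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $2m\notin\Exc$, Theorem~\ref{graphs} with $k=2m$ gives all three lower
bounds.

Let $G$ be any graph of order $n\ge2m$, and let $\beta_1\ge\dots\ge\beta_n$ be
the eigenvalues of $S=2A(G)+I-J$. Then $\sum\beta_i^2<n^2$, so by the
Cauchy--Schwarz inequality
\[
  d:=\frac{\beta_m-\beta_{n+1-m}}2
  \le\frac1{2m}\sum_{i=1}^m\bigl(|\beta_i|+|\beta_{n+1-i}|\bigr)
  \le\frac n{\sqrt{2m}}.
\]
We have $2A(G)+I=J+S$ and $2A(\Gbar)+I=J-S$, where $J$ is positive semidefinite
of rank one. Hence
\begin{align*}
  2\lambda_{m+1}(G)+1&\le\beta_m, &
  2\lambda_{n+1-m}(G)+1&\ge\beta_{n+1-m},\\
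  2\lambda_{m+1}(\Gbar)+1&\le-\beta_{n+1-m}, &
  2\lambda_{n+1-m}(\Gbar)+1&\ge-\beta_m.
\end{align*}
It follows that each of
\[
  \lambda_{m+1}(G)+\lambda_{m+1}(\Gbar),\qquad
  -\lambda_{n+1-m}(G)-\lambda_{n+1-m}(\Gbar),\qquad
  \lambda_{m+1}(G)-\lambda_{n+1-m}(G)
\]
is at most $d+1$. Finally, the eigenvalues of a graph lie in $[-n,n]$ and add up
to $0$. So if $\lambda_{m+1}<0$ then $(n-m)|\lambda_{m+1}|\le mn$, and if
$\lambda_{n+1-m}>0$ then $(n-m)\lambda_{n+1-m}\le mn$. Thus
$|\lambda_{m+1}|=\lambda_{m+1}+O(1)$ and
$|\lambda_{n+1-m}|=-\lambda_{n+1-m}+O(1)$ for both $G$ and $\Gbar$, which gives
the upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
The lower bound is given by Theorem~\ref{graphs}. For any graph $G$, the squares
of the singular values of the $\pm1$-matrix $2A(G)-J$ add up to $n^2$. Since $J$
has rank one,
\begin{equation}\label{sigma}
  2\sigma_{k+1}(G)\le\sigma_k\bigl(2A(G)-J\bigr)\le n/\sqrt k,
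\end{equation}
as required.
\end{proof}

\section{A construction with equal cells}\label{sec:explicit}

Following \cite{N15}, let $\mathbb S_k$ be the class of symmetric
$\pm1$-matrices $B$, of any order $n$, with $\sigma_k(B)=n/\sqrt k$. Such a
matrix has rank $k$, and its nonzero eigenvalues are $\pm n/\sqrt k$. Those with
$n=k$ are the symmetric Hadamard matrices. Nikiforov asked for which $k$ the
class $\mathbb S_k$ is nonempty. He showed that it is nonempty for squares, and
empty for odd non-squares.

A member of $\mathbb S_k$ is the same thing as a flat signing of $Q_k$ whose
cells have equal length. The lengths in the proof of Theorem~\ref{squares} are
usually incommensurable, so we arrange the gnomons differently. Consider a
tournament on $\{1,\dots,t\}$ with positive integer weights $r_1,\dots,r_t$ on
its vertices. We call it \emph{fair} if
$\sum_{j:\,i\to j}r_j=\sum_{j:\,j\to i}r_j$ for every $i$.

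\begin{construction}\label{constr}
Given a fair tournament of total weight $m$, put $k=2m$ and dissect $Q_k$ as
follows.
\begin{enumerate}
\item Cut $[0,\sqrt k)$ into intervals $X_1,\dots,X_t$ with
  $|X_i|=2r_i/\sqrt k$.
\item Let $Y_i$ be the union of the intervals $X_j$ with $i\to j$.
\item Take as the $i$th piece the gnomon of $X_i$ over $Y_i$.
\end{enumerate}
\end{construction}

Each region $X_i\bowtie X_j$ lies in exactly one piece, so the pieces partition
$Q_k$. Fairness gives $|X_i|+2|Y_i|=\sqrt k$. Hence the $i$th piece has area
$2r_i$, and in the notation of Lemma~\ref{gnomon} it has $a^2=r_i^2/k$.

\begin{theorem}\label{exact}
For $k\ge1704$, the class $\mathbb S_k$ is nonempty if and only if $k$ is even or
a square.
\end{theorem}

\begin{proof}
We first recall the argument for odd $k$. The trace of a matrix in $\mathbb S_k$
is then both an integer and an odd multiple of $n/\sqrt k$, so $k$ must be a
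square. If $k$ is a square, then cutting $[0,\sqrt k)$ into unit intervals and
using Lemmas~\ref{basic} and~\ref{union} gives a flat signing with equal cells.

Let $k=2m$. We claim that it is enough to find a fair tournament of total weight
$m$ for which all pieces of Construction~\ref{constr} satisfy the hypotheses of
Lemma~\ref{gnomon}. Indeed, Lemma~\ref{union} then gives a flat signing of $Q_k$.
In producing it we only take common refinements, cut sets into equal parts, and
cut off parts of length $(w-a^2)/(2a)$ with $w\in\Z$ and $a=r_i/\sqrt k$. These
lengths lie in $\sqrt k\,\Q$. If all cuts are made from left to right, then all
endpoints of cells lie in $\sqrt k\,\Q$, so the cells can be refined to
intervals of equal length. This proves the claim.

Write $m=2^bm'$ with $m'$ odd. If $b\ge3$, take a regular tournament on $m'$
vertices, all of weight $2^b$. Here $a^2=2^{b-1}/m'$, and Lemma~\ref{gnomon}
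applies with $u=4v=2^c=2^{b-1}$.

If $b\le2$, then $m'\ge213$. Lemma~\ref{double} preserves equality of the cell
lengths, so we may assume that $m=m'$. Every integer which is at least $54$ is a
nonnegative integer combination of $10$ and $7$. Applying this to $(m-105)/2$, we
can write $m=10p+7q$ with odd integers $p\ge7$ and $q\ge5$.

Take sets $U^+$ and $U^-$, each of $p$ vertices of weight $5$, and a set $W$ of
$q$ vertices of weight $7$. Put a regular tournament on each of the three sets.
Orient the edges between $U^+$ and $U^-$ in a circulant pattern, so that each
vertex of $U^+$ has $(p+7)/2$ out-neighbors in $U^-$ and each vertex of $U^-$ has
$(p+7)/2$ in-neighbors in $U^+$. Split $W$ into $W_1$ and $W_2$ of sizes
$(q-5)/2$ and $(q+5)/2$, and orient all remaining edges according to
\[
  U^+\to W_1\to U^-\to W_2\to U^+.
\]
At a vertex of $U^+$, the outgoing weight minus the incoming weight is $7\cdot5$
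within $U^-$ and $-5\cdot7$ within $W$. At a vertex of $U^-$ both signs are
reversed. At a vertex of $W$, the contributions of $U^+$ and $U^-$ cancel. So the
tournament is fair. Since $a^2\le49/426<1$, Lemma~\ref{gnomon} applies with
$v=1$, $c=0$ and $u\in\{1,3\}$.
\end{proof}

\section{Computing an extremal graph}\label{sec:example}

The graphs of Theorem~\ref{graphs} can be read off from a table which records
the piece containing each product of two cells. We do this for the smallest case
of Theorem~\ref{main} which the earlier constructions miss.

\begin{example}
Let $m=7$, so $k=14$. We cut $Q_{14}$ into $Q_4$ and a gnomon with $u=v=1$. Put
\[
  a=\frac{\sqrt{14}-2}2=0.8708\ldots,\qquad
  b=\frac{1-a^2}{2a}=0.1387\ldots
\]
There are seven cells: $X_0,\dots,X_3$ of length $a/2$, and $Y_0,Y_1,Y_2$ of
lengths $b$, $1-b$ and $1$. In Lemma~\ref{gnomon} we have $Y'=Y_0$ and
$Y''=Y_1\cup Y_2$. An entry $\pm i$ below means that the product of the two cells
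lies in the $i$th piece and has the indicated sign.
\[
\begin{array}{c|rrrrrrr}
     & X_0 & X_1 & X_2 & X_3 & Y_0 & Y_1 & Y_2\\ \hline
 X_0 & 1 &  2 & 1 &  5 & 1 & 2 & 2\\
 X_1 & 2 & -1 & 3 & -1 & 1 & 3 & 3\\
 X_2 & 1 &  3 & 1 &  4 & 1 & 4 & 4\\
 X_3 & 5 & -1 & 4 & -1 & 1 & 5 & 5\\
 Y_0 & 1 &  1 & 1 &  1 & 6 & 6 & 8\\
 Y_1 & 2 &  3 & 4 &  5 & 6 & 6 & 8\\
 Y_2 & 2 &  3 & 4 &  5 & 8 & 8 & -7
\end{array}
\]
Pieces $6$ and $7$ are unit squares with spectra $\{1\}$ and $\{-1\}$. Each of
the other six pieces has spectrum $\{1,-1\}$.

Label $n$ vertices by pairs $(C,g)$, where $C$ is a cell and $g\in\Z_2^8$, using
each label $n|C|/(256\sqrt{14})+O(1)$ times. Join distinct vertices labeled
$(C,g)$ and $(D,h)$ if the entry for $C,D$ is $i>0$ and $g_i+h_i=0$, or if it is
$-i<0$ and $g_i+h_i=1$. In this graph and in its complement,
$\lambda_2,\dots,\lambda_8$ are all $n/(2\sqrt{14})+O(1)$. Thus
$f_8(n)=n/\sqrt{14}+O(1)$, although there is no Hadamard matrix of order $14$.
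\end{example}

\section{The exceptional ranks}\label{sec:exceptions}

Some exceptions in Theorem~\ref{singular} are unavoidable. To show this we use
two standard facts about graph limits \cite[Chapters~9 and~11]{Lovasz}. Every
sequence of symmetric measurable functions $[0,1]^2\to[-1,1]$ has a subsequence
which converges in the cut distance to such a function. Along this subsequence,
the $i$th largest and the $i$th smallest eigenvalues converge to those of the
limit, for each fixed $i$.

\begin{theorem}
The square $Q_3$ is not flat. Moreover, there is an $\varepsilon>0$ such that
$\sigma_4(G)\le(1/(2\sqrt3)-\varepsilon)n$ for all graphs $G$ of sufficiently
large order $n$.
\end{theorem}

\begin{proof}
Suppose that $K$ is a flat signing of $Q_3$ with $t$ cells partitioning
$[0,\sqrt3)$. Let $B=(K_{xy})$, and let $D$ be the diagonal matrix of the cell
lengths. Negating a row of $B$ and the corresponding column does not change the
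spectrum, and neither does merging two cells with equal rows. So we may assume
that no two rows, and hence no two columns, are proportional.

The matrix $B$ has rank $3$, so its rows depend linearly on their entries in
three independent columns. There are four vectors in $\{\pm1\}^3$ up to sign,
whence $t\le4$. If $t=4$, then the remaining column is given by a linear form
which takes values $\pm1$ on all of $\{\pm1\}^3$. Its coefficients satisfy
$\sum c_i^2=\sum|c_i|=1$, so only one of them is nonzero, and two columns are
proportional. If $t=3$, then flatness gives $BDB=D^{-1}$. The diagonal entries of
this equation show that all cells have length $1/\sqrt3$. An off-diagonal entry
then says that a sum of three signs is zero. Both cases are impossible.

If the second assertion fails, then by \eqref{sigma} there are symmetric
$\pm1$-matrices of orders $n\to\infty$ whose third singular value is
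$(1/\sqrt3+o(1))n$. View them as step functions on $[0,1]^2$, and let $L$ be a
subsequential limit. Then $|L|\le1$, and $L$ has three eigenvalues of modulus at
least $1/\sqrt3$. Comparing with $\iint L^2\le1$, we find that $|L|=1$ almost
everywhere, that these eigenvalues are $\pm1/\sqrt3$, and that $L$ has rank $3$.
A three-dimensional space of functions contains at most eight functions with
values $\pm1$. So, up to null sets, $L$ has finitely many distinct rows.
Replacing the classes of equal rows by intervals, and multiplying all lengths by
$\sqrt3$, we obtain a flat signing of $Q_3$, a contradiction.
\end{proof}

We do not know whether $Q_k$ is flat for $k\in\{5,6,7,10,11,15\}$, and we have
not tried to optimize the bound $1704$ in Theorem~\ref{exact}. The most
interesting cases are $k=6$ and $k=10$, since balanced signings of these two
squares would remove the remaining exceptions from Theorem~\ref{main}.

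\end{document}
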